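# Convex Matroid Optimization by Stable Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract**

Onn proved that a convex function of $d$ linear weights can be maximized over the bases of an $n$-element matroid with $O(n^{2d-1}\log n)$ operations and oracle queries, for every fixed $d$. We give a short proof of this theorem that uses no polytopes, zonotopes or hyperplane arrangements. The algorithm alternates a stable sort with the elimination of one coordinate, and then runs the greedy algorithm.

## 1 Introduction

Consider a matroid $M$ on $N:=\{1,\dots,n\}$, where $n\ge 2$, whose elements carry vector weights $w:N\to\mathbb R^d$. The weight of a set $J\subseteq N$ is $w(J):=\sum_{j\in J}w(j)$. A convex function $c:\mathbb R^d\to\mathbb R$ is also given. This note concerns the following problem, studied by Onn [11].

**Convex matroid optimization.** Among all bases $B$ of $M$, find one for which $c(w(B))$ is largest.

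Two special cases show the role of the dimension.

**Example 1.1 Scalar weights.** When $d=1$, either a heaviest or a lightest basis is optimal. It suffices to run the greedy algorithm on two orderings of $N$.

**Example 1.2 Longest sum of $r$ vectors.** When $M$ is uniform of rank $r$ and $c(x)=\|x\|^2$, the task is to select $r$ of the vectors $w(j)$ whose sum is as long as possible. This is NP-hard if $d$ is part of the input (see [11]).

We therefore fix $d$, and allow the constants in $O(\cdot)$ to depend on it. The matroid is accessed through an oracle that tests independence, and $c$ through an oracle that returns its value at a point. Real arithmetic operations, comparisons and queries have unit cost. We give a new proof of the main theorem of [11].

**Theorem 1.3 (Onn)** *Fix $d\ge1$. Given an independence oracle for $M$, a weighting $w:N\to\mathbb R^d$, and an evaluation oracle for a convex $c:\mathbb R^d\to\mathbb R$, a basis maximizing $c(w(B))$ can be found with $O(n^{2d-1}\log n)$ operations and queries.*

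Hassin and Tamir [8] had earlier treated classes of objectives with $d=2$. Onn's proof determines the edge directions of the basis polytope, deduces that a zonotope refines a projection of that polytope, and runs the greedy algorithm once for each vertex of the zonotope. Onn and Rothblum [12] extend this method to other set families. A more direct route is to note that the greedy algorithm sees only an ordering of $N$, and to run it once in each cell of the arrangement of hyperplanes $\{a:a\cdot w(p)=a\cdot w(q)\}$. Hausbrandt and Ruzika [9] do this for multi-parametric matroids, following Seipp, and also obtain a faster algorithm under a nondegeneracy assumption. Han, Li and Li [7] combine arrangements with a linearization of $c$, for a wider class of feasible sets.

These treatments of general $d$ leave the essential step, listing the vertices or cells, to a quoted result. The standard tool is the algorithm of Edelsbrunner, O'Rourke and Seidel [4], whose analysis rests on the zone theorem [5]. We keep the reduction to orderings and replace that step by a short induction, Lemma 2.2. The induction needs no general position assumption, perturbation, linear programming or bound on the number of cells. Apart from sorting, the whole proof quotes only the correctness of the greedy algorithm and the existence of subgradients.

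The ideas behind the induction have precedents. Cover [2] counted the orderings that linear functionals induce on points in general position. Passing to a hyperplane and recursing on the dimension is a classical device for arrangements, used for instance by Dyckerhoff and Mozharovskyi [3] to compute halfspace depth. Asteris, Papailiopoulos and Karystinos [1] find sparse principal components by examining directions in which ties occur. Building an order by successive stable sorts is the principle of radix sorting [10, §5.2.5]. The contribution here is the way these ideas are combined: one identity, Lemma 2.1, lets the recursion handle all ties at once within Onn's bound.

## 2 Proof of the theorem

We use the following two textbook facts.

* *Greedy algorithm* [6]. Scan $N$ in a given order, keeping each element whose addition to those already kept preserves independence. The result is a basis. If $b:N\to\mathbb R$ is nonincreasing along the order, this basis maximizes $\sum_{j\in B}b(j)$ over all bases $B$.
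* *Subgradients* [13, Theorem 23.4]. If $c:\mathbb R^d\to\mathbb R$ is convex and $y\in\mathbb R^d$, there is an $a\in\mathbb R^d$ with $c(x)\ge c(y)+a\cdot(x-y)$ for all $x$.

For an ordering $\sigma$ of $N$ and a function $b:N\to\mathbb R$, let $\sigma[b]$ be the *stable sort* of $\sigma$ by $b$. It lists the elements by decreasing value of $b$, and leaves tied elements in the order they have in $\sigma$. Merge sort computes it with $O(n\log n)$ operations. Thus $\sigma[u][v]$ is obtained by sorting first by $u$ and then by $v$.

**Lemma 2.1** *If $b,u:N\to\mathbb R$ satisfy $|u(p)-u(q)|\le|b(p)-b(q)|$ for all $p,q\in N$, then*
$$\sigma[b]\;=\;\sigma[u][b-u].$$

*Proof.* We check that both sides order any two elements $p,q$ alike. If $b(p)=b(q)$, then $u(p)=u(q)$, so none of the three sorts changes their order. Otherwise, say $b(p)>b(q)$, so that $p$ precedes $q$ on the left. By hypothesis $(b-u)(p)\ge(b-u)(q)$. If this inequality is strict, the sort by $b-u$ puts $p$ first. If it is an equality, then $u(p)>u(q)$, so the sort by $u$ puts $p$ first and the sort by $b-u$ keeps it so. □

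For $a\in\mathbb R^d$, write $a\cdot w$ for the function $j\mapsto a\cdot w(j)$.

**Lemma 2.2** *Fix $d\ge1$. Given an ordering $\sigma$ of $N$ and a weighting $w:N\to\mathbb R^d$, one can compute with $O(n^{2d-1}\log n)$ operations a list of $O(n^{2d-2})$ orderings that contains $\sigma[a\cdot w]$ for every $a\in\mathbb R^d$.*

*Proof.* We use induction on $d$. Let $f(j)$ be the last coordinate of $w(j)$. For every real $t$, the ordering $\sigma[tf]$ is one of
$$\sigma[f],\qquad \sigma,\qquad \sigma[-f]. \tag{1}$$
For $d=1$ these three orderings form the required list.

Let $d\ge2$, let $e_d$ be the last unit vector, and put
$$G\;:=\;\{e_d\}\ \cup\ \left\{\frac{w(p)-w(q)}{f(p)-f(q)}\ :\ f(p)>f(q)\right\}.$$
(The vector $e_d$ serves only to make $G$ nonempty.) Each $g\in G$ has last coordinate $1$. Hence
$$w_g(j)\;:=\;w(j)-f(j)\,g$$
has last coordinate $0$, and we may regard $w_g$ as a weighting in $\mathbb R^{d-1}$. Apply the induction hypothesis to every pair $(\tau,w_g)$, with $\tau$ in (1) and $g\in G$, and concatenate the resulting lists.

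There are at most $3n^2$ such pairs, and they can be formed with $O(n^3)$ operations. Each yields $O(n^{2d-4})$ orderings at a cost of $O(n^{2d-3}\log n)$. This gives both bounds.

Now let $a\in\mathbb R^d$. Choose $g\in G$ minimizing $|a\cdot g|$, and put $t:=a\cdot g$. Then
$$|tf(p)-tf(q)|\;\le\;|a\cdot w(p)-a\cdot w(q)|\qquad\text{for all }p,q\in N.$$
This is trivial if $f(p)=f(q)$, and otherwise follows from the choice of $g$ on dividing by $|f(p)-f(q)|$. Lemma 2.1, with $b=a\cdot w$ and $u=tf$, gives
$$\sigma[a\cdot w]\;=\;\sigma[tf][a\cdot w-tf]\;=\;\sigma[tf][a\cdot w_g].$$
The ordering $\sigma[tf]$ is in (1), and $a\cdot w_g$ involves only the first $d-1$ coordinates of $a$. By induction, the right-hand side is in the list computed for the pair $(\sigma[tf],w_g)$. □

The theorem now follows.

*Proof of Theorem 1.3.* Compute the list of Lemma 2.2 for $w$ and $\sigma:=(1,\dots,n)$. Run the greedy algorithm on each ordering in the list, evaluate $c(w(B))$ for each basis $B$ obtained, and return a basis of largest value. Each of the $O(n^{2d-2})$ orderings requires $O(n)$ operations and queries. Together with the cost of the list, the total is $O(n^{2d-1}\log n)$.

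To see that the output is optimal, let $B^*$ be an optimal basis and let $a$ be a subgradient of $c$ at $w(B^*)$. The list contains $\sigma[a\cdot w]$, and the greedy basis $B$ of this ordering satisfies $a\cdot w(B)\ge a\cdot w(B^*)$. Therefore
$$c(w(B))\;\ge\;c(w(B^*))+a\cdot\bigl(w(B)-w(B^*)\bigr)\;\ge\;c(w(B^*)).$$
So $B$ is optimal, and the basis returned is at least as good. □

**Remark 2.3** For rational weights the algorithm is strongly polynomial, like that of [11]. Each entry of $w_g$ is obtained from a bounded number of entries of $w$ by a bounded number of operations. Bit lengths therefore grow by at most a constant factor at each of the $d$ levels, and the values of $c$ are only compared. Moreover, if the recursion is run depth first and the vectors $g$ are generated one at a time (repetitions do no harm), only $O(n)$ numbers are stored at any moment.
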